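# A SHORT PROOF OF THE LIMIT THEOREM FOR MAXIMA OF STATIONARY STABLE PROCESSES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the complete theorem of Samorodnitsky (2004) on the partial maxima of stationary symmetric $\alpha$-stable processes. The ergodic part is reduced to a telescoping sum, and the probabilistic part to one exponential moment estimate. That estimate also yields the logarithmic bounds which the original proof takes from Marcus (1984).

**1. Introduction.** Let $\mathbf X=(X_0,X_1,\ldots)$ be a stationary symmetric $\alpha$-stable (S$\alpha$S) process, $0<\alpha<2$. How fast does

$$M_n=\max_{0\le k<n}|X_k|$$

grow? Theorem 4.1 of Samorodnitsky (2004) answers in terms of the nonsingular flow generating the process. If $\mathbf X$ has a dissipative component, then $n^{-1/\alpha}M_n$ has a Fréchet limit, and otherwise it tends to zero. The theorem also compares $M_n$ with a deterministic sequence $(b_n)$, giving a lower bound, logarithmic upper bounds, and conditions under which $M_n/b_n$ is tight or converges. We prove all of these assertions.

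The original proof has several separate parts.

- The growth of $b_n$ is found from a Kac tower, the skew product of Maharam (1964) and an approximation by compactly supported kernels.
- The logarithmic bounds are quoted from Marcus (1984).
- Tightness of $M_n/b_n$ comes from high moments of a series with its leading terms removed, and the Fréchet limit from two further estimates of this kind.
- The conservative case requires adding an independent auxiliary process.

The later treatments of the probabilistic part known to us follow that proof; see Roy and Samorodnitsky (2008), Panigrahi, Roy and Xiao (2021) and the survey of Roy (2017). The deterministic sequence has also been studied through max-stable processes; see Dombry and Kabluchko (2017), Dębicki and Hashorva (2017) and Soulier (2022).

Here two computations replace these parts. First, the increments of $b_n^\alpha$ decrease to the integral of a function whose iterates telescope, and recurrence forces this function to vanish on the conservative part. Second, we cut the series representation at a Poisson time $\tau$ and bound an exponential moment of the remainder. One choice of $\tau$ gives every upper bound in the theorem, and a large fixed $\tau$ gives the Fréchet limit.

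Several ingredients are borrowed. The series goes back to LePage, Woodroofe and Zinn (1981). Its normalization, the symmetry argument for the lower bound and the idea of verifying (4.4) below by a sum over coordinates are those of Samorodnitsky (2004). The integral in (3.2) is a form of the known formula for the extremal index; see Basrak and Segers (2009, Remark 4.7) and Dębicki and Hashorva (2017, Theorem 2.1). Exponential bounds for the small jumps of an infinitely divisible law are classical; see Sato (1999, Section 26) and, for stable vectors, Houdré and Marchal (2004). Our contribution is the way these tools are combined, in particular the choice of parameters in Lemma 4.2 and in (4.9).

Section 2 lists the standard facts we use. Section 3 treats $(b_n)$ and Section 4 proves the theorem. An example is given in Section 5, and Section 6 concludes.

**2. Flows and series representations.** Following Rosiński (1995), we take the process in the form

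$$X_k=\int_E f_k\,dM,\qquad f_k=a_k\Big(\frac{dm\circ\phi^k}{dm}\Big)^{1/\alpha}f\circ\phi^k,\qquad k\ge0. \tag{2.1}$$

Here $M$ is an S$\alpha$S random measure with $\sigma$-finite control measure $m$, the map $\phi$ is invertible and nonsingular, $(a_k)$ is a $\pm1$-valued cocycle and $f\in L^\alpha(m)$. We exclude the zero process, so $\sigma^\alpha:=\int|f|^\alpha dm>0$.

Let $E=C\cup D$ be the Hopf decomposition into invariant conservative and dissipative parts. We use the Halmos recurrence theorem [Aaronson (1997, Theorem 1.1.1)] for $\phi^{-1}$, which has the same wandering sets as $\phi$:

$$\text{if } B\subset C \text{ is measurable, then }\ \sum_{j\ge0}\mathbf 1_{\phi^jB}=\infty\ \text{ a.e. on } B. \tag{2.2}$$

The process $X_k^D=\int_Df_k\,dM$ can be written in law as a mixed moving average

$$X_k^D=\int_{W\times\mathbb Z}F(v,x-k)\,M'(dv,dx), \tag{2.3}$$

where $M'$ has control measure $\nu\times$ counting measure and $F$ is in $L^\alpha$ of that measure [Rosiński (1995)]. For any such representation, set

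$$K_X^\alpha=\int_W\sup_{x\in\mathbb Z}|F(v,x)|^\alpha\,\nu(dv).$$

This number is finite, and it is positive exactly when $\mathbf X^D\ne0$. When $\mathbf X^D=0$, the process is said to be generated by a conservative flow.

Throughout, $\|\cdot\|$ is the maximum norm on $\mathbb R^n$, whose coordinates are written $y(0),\ldots,y(n-1)$. Define $C_\alpha$ by

$$C_\alpha^{-1}=\int_0^\infty x^{-\alpha}\sin x\,dx=\int_0^\infty(1-\cos t^{-1/\alpha})\,dt .$$

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. Independently, let $V,V_1,V_2,\ldots$ be i.i.d. bounded symmetric random vectors. We shall use the exponential formula for Poisson processes,

$$E\exp\sum_jw(\Gamma_j,V_j)=\exp\int_0^\infty E\big(e^{w(t,V)}-1\big)\,dt, \tag{2.4}$$

valid when $e^w$ is bounded and $w$ vanishes for large $t$. The series $Y=\sum_j\Gamma_j^{-1/\alpha}V_j$ converges a.s., since given $(\Gamma_j)$ its terms are independent and centered with summable variances. Applying (2.4) to the sums over $\Gamma_j\le\rho$ and letting $\rho\to\infty$ gives

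$$Ee^{i\langle z,Y\rangle}=\exp\big(-C_\alpha^{-1}E|\langle z,V\rangle|^\alpha\big). \tag{2.5}$$

See also Samorodnitsky and Taqqu (1994, Section 3.10).

**3. The growth of $(b_n)$.** Put $h_k=|f_k|^\alpha$ and

$$b_n^\alpha=\int_E\max_{0\le k<n}h_k\,dm. \tag{3.1}$$

The Lévy measure of $(X_0,\ldots,X_{n-1})$ gives mass $C_\alpha b_n^\alpha$ to $\{\|y\|>1\}$. Hence $b_n$ depends only on the law of the process.

THEOREM 3.1. *As $n\to\infty$, $b_n^\alpha/n\to K_X^\alpha$.*

PROOF. The operator $Th=(dm\circ\phi/dm)\,h\circ\phi$ on nonnegative functions preserves integrals, commutes with countable suprema and satisfies $Th_k=h_{k+1}$. Therefore $b_n^\alpha=\int\max_{1\le k\le n}h_k\,dm$, and

$$b_{n+1}^\alpha-b_n^\alpha=\int_E\Big(h_0-\max_{1\le k\le n}h_k\Big)_+dm .$$

By dominated convergence and Cesàro averaging,

$$\frac{b_n^\alpha}{n}\to\int_Eu\,dm,\qquad u=\Big(h_0-\sup_{k\ge1}h_k\Big)_+. \tag{3.2}$$

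Let $B=C\cap\{u>0\}$ and $s_j=\sup_{k\ge j}h_k$. On $B$ we have $s_0=h_0<\infty$ and $T^ju=(h_j-s_{j+1})_+=s_j-s_{j+1}$, so $\sum_{j\ge0}T^ju\le h_0$ there. Thus

$$\int_Eu\sum_{j\ge0}\mathbf 1_{\phi^jB}\,dm=\sum_{j\ge0}\int_BT^ju\,dm\le\int_Bh_0\,dm<\infty .$$

By (2.2), the first integrand is infinite a.e. on $B$. Hence $m(B)=0$.

The limit in (3.2) is therefore the same for $\mathbf X$ as for $\mathbf X^D$. We may compute it from (2.3), which is itself of the form (2.1), with flow $(v,x)\mapsto(v,x-1)$. Put $G(v,x)=\sup_{y\le x}|F(v,y)|^\alpha$. For a.e. $v$, this is finite and tends to $0$ as $x\to-\infty$. In this representation $u(v,x)=G(v,x)-G(v,x-1)$, so $\sum_xu(v,x)=\sup_x|F(v,x)|^\alpha$. Integration over $v$ gives $K_X^\alpha$. $\square$

**4. The limit theorem for the maxima.** Let $Z_\alpha$ have the Fréchet law $P(Z_\alpha\le z)=e^{-z^{-\alpha}}$, $z>0$. Let $U_1^{(n)},U_2^{(n)},\ldots$ be i.i.d. with density $b_n^{-\alpha}\max_{k<n}h_k$ with respect to $m$.

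THEOREM 4.1 [Samorodnitsky (2004)]. (i) *If $\mathbf X^D\neq0$, then*

$$n^{-1/\alpha}M_n\Rightarrow C_\alpha^{1/\alpha}K_XZ_\alpha. \tag{4.1}$$

(ii) *If $\mathbf X$ is generated by a conservative flow, then $n^{-1/\alpha}M_n\to0$ in probability. Moreover, the following hold, whatever the flow.*

(a) *If $0<c_n=o(b_n)$, then $(M_n/c_n)$ is not tight.*

(b) *The sequence $(M_n/(b_n\ell_n))_{n\ge2}$ is tight, where*

$$\ell_n=\begin{cases}(\log n)^{1-1/\alpha},&1<\alpha<2,\\ \max(1,\log\log n),&\alpha=1,\\ 1,&0<\alpha<1.\end{cases} \tag{4.2}$$

(c) *The sequence $(M_n/b_n)$ is tight if, for some $c,\theta>0$,*

$$b_n\ge cn^\theta\qquad\text{for all }n\ge1. \tag{4.3}$$

(d) *If (4.3) holds and, for every $\epsilon>0$,*

$$P\Big(\text{for some }k<n,\ \ \frac{|f_k(U_j^{(n)})|}{\max_{i<n}|f_i(U_j^{(n)})|}>\epsilon\ \text{ for } j=1,2\Big)\to0, \tag{4.4}$$

*then $M_n/b_n\Rightarrow C_\alpha^{1/\alpha}Z_\alpha$.*

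Write $\mathbf f=(f_0,\ldots,f_{n-1})$ and take independent Rademacher signs $\varepsilon_j$. Set

$$V_j=\varepsilon_j\frac{\mathbf f(U_j^{(n)})}{\|\mathbf f(U_j^{(n)})\|},\qquad Y_n=\sum_j\Gamma_j^{-1/\alpha}V_j,\qquad R_n(\tau)=\sum_{\Gamma_j>\tau}\Gamma_j^{-1/\alpha}V_j .$$

The $V_j$ depend on $n$, while the same sequence $(\Gamma_j)$ is used for all $n$. Since $E|\langle z,V_1\rangle|^\alpha=b_n^{-\alpha}\int|\langle z,\mathbf f\rangle|^\alpha dm$, formula (2.5) shows that

$$M_n\stackrel d=C_\alpha^{1/\alpha}b_n\|Y_n\|. \tag{4.5}$$

We also have

$$\|V_j\|=1,\qquad E|V_j(k)|^\alpha=\frac1{\beta_n},\qquad\text{where }\ \beta_n=\frac{b_n^\alpha}{\sigma^\alpha}\in[1,n]. \tag{4.6}$$

Condition (4.4) says that $\big\||V_1|\wedge|V_2|\big\|\to0$ in probability, with absolute values and minima taken coordinatewise. Finally, put

$$L_n=\frac{\log(en)}{\log(e\beta_n)}\ge1,\qquad\kappa=\frac{e\alpha}{2(2-\alpha)} .$$

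LEMMA 4.2. *For all $n\ge1$ and $\tau>0$,*

$$E\|R_n(\tau)\|\le\tau^{-1/\alpha}\Big(L_n+\frac{\kappa\tau}{\log(e\beta_n)}\Big). \tag{4.7}$$

PROOF. Let $s=\log(e\beta_n)$ and $\lambda=s\tau^{1/\alpha}$. The power series of $\cosh$ shows that $\cosh(sy)-1\le y^2e^s/2$ for $|y|\le1$. By (4.6), $EV_1(k)^2\le1/\beta_n$. Apply (2.4) to the sums over $\tau<\Gamma_j\le\rho$, use the symmetry of $V_1$, and let $\rho\to\infty$ by Fatou's lemma. For each $k$ we get

$$\log Ee^{\pm\lambda R_n(\tau)(k)}\le\int_\tau^\infty E\Big[\cosh\big(s(\tau/t)^{1/\alpha}V_1(k)\big)-1\Big]dt\le\frac{e^s}{2\beta_n}\int_\tau^\infty(\tau/t)^{2/\alpha}dt=\kappa\tau .$$

Summing over the $n$ coordinates and the two signs gives $Ee^{\lambda\|R_n(\tau)\|}\le2ne^{\kappa\tau}$. By Jensen's inequality, $\lambda E\|R_n(\tau)\|\le\log(en)+\kappa\tau$, which is (4.7). $\square$

PROOF OF THEOREM 4.1. *The lower bound.* Let $Y_n'$ be obtained from $Y_n$ by changing the sign of $V_1$. The two vectors have the same law, and $\|Y_n\|+\|Y_n'\|\ge\|Y_n-Y_n'\|=2\Gamma_1^{-1/\alpha}$. So by (4.5), for every $x>0$,

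$$P(M_n>xc_n)\ge\tfrac12P\big(C_\alpha^{1/\alpha}\Gamma_1^{-1/\alpha}>xc_n/b_n\big)\to\tfrac12 .$$

This proves (a).

*The upper bounds.* For $L\ge1$, let $\psi(L)=1+\int_1^Lt^{-1/\alpha}dt$. This function is increasing, and $L^{1-1/\alpha}\le\psi(L)\le L$. Cut the series at $\tau=L_n$:

$$\|Y_n\|\le\sum_{\Gamma_j\le1}\Gamma_j^{-1/\alpha}+\sum_{1<\Gamma_j\le L_n}\Gamma_j^{-1/\alpha}+\|R_n(L_n)\|. \tag{4.8}$$

The first term is a.s. finite and does not depend on $n$. The second has mean $\psi(L_n)-1$. By Lemma 4.2, the third has mean at most $(1+\kappa)L_n^{1-1/\alpha}\le(1+\kappa)\psi(L_n)$. Therefore

$$\Big(\frac{M_n}{b_n\psi(L_n)}\Big)\quad\text{is tight.} \tag{4.9}$$

Three assertions of the theorem are special cases of (4.9).

- Since $L_n\le\log(en)$ and $\psi(\log(en))=O(\ell_n)$, we obtain (b).
- Under (4.3), $\limsup L_n\le1/(\alpha\theta)$, and we obtain (c).
- For a conservative flow, $\beta_n/n\to0$ by Theorem 3.1. Since $\psi(L_n)\le L_n\le1+\log(n/\beta_n)$,
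$$n^{-1/\alpha}b_n\psi(L_n)\le\sigma(\beta_n/n)^{1/\alpha}\big(1+\log(n/\beta_n)\big)\to0 .$$
Hence $n^{-1/\alpha}M_n\to0$ in probability.

*The Fréchet limit.* For any $y_1,\ldots,y_N\in\mathbb R^n$,

$$\Big|\,\Big\|\sum_jy_j\Big\|-\max_j\|y_j\|\,\Big|\le\sum_{i<j}\big\||y_i|\wedge|y_j|\big\|. \tag{4.10}$$

To see this, fix $k$ and choose $i$ maximizing $|y_i(k)|$. Then $|\sum_jy_j(k)|$ differs from $|y_i(k)|$ by at most $\sum_{j\ne i}|y_j(k)|=\sum_{j\ne i}|y_i(k)|\wedge|y_j(k)|$, which is at most the right side of (4.10). Now maximize over $k$.

Apply (4.10) to the terms of $Y_n$ with $\Gamma_j\le\tau$. If there are none, then $\Gamma_1^{-1/\alpha}<\tau^{-1/\alpha}$. In either case,

$$\big|\,\|Y_n\|-\Gamma_1^{-1/\alpha}\big|\le\tau^{-1/\alpha}+\Gamma_1^{-1/\alpha}\sum_{i<j,\ \Gamma_j\le\tau}\big\||V_i|\wedge|V_j|\big\|+\|R_n(\tau)\| .$$

Assume (4.3) and (4.4), and fix $\tau$. Given $(\Gamma_j)$, the middle term is a sum of a fixed finite number of terms, so it tends to $0$ in probability by (4.4). By (4.3) and Lemma 4.2,

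$$\limsup_{n\to\infty}E\|R_n(\tau)\|\le\frac{\tau^{-1/\alpha}}{\alpha\theta}.$$

Letting $n\to\infty$ and then $\tau\to\infty$ shows that $\|Y_n\|\to\Gamma_1^{-1/\alpha}$ in probability. Since $\Gamma_1^{-1/\alpha}\stackrel d=Z_\alpha$, (d) follows from (4.5).

Finally, suppose $\mathbf X^D\ne0$. By Theorem 3.1, $b_n\sim K_Xn^{1/\alpha}$ with $K_X>0$, so (4.3) holds. So does (4.4), because by (4.6) and independence

$$E\big\||V_1|\wedge|V_2|\big\|^{2\alpha}\le\sum_{k<n}E|V_1(k)|^\alpha\,E|V_2(k)|^\alpha=\frac n{\beta_n^2}\to0 .$$

Thus (d) gives (4.1), and the proof is complete. $\square$

REMARK 4.3. Stationarity was used in the proofs of (4.9) and (a)–(d) only through (4.6), where the inequality $E|V_j(k)|^\alpha\le1/\beta_n$ suffices. These statements therefore hold for any sequence of nonzero S$\alpha$S vectors in $\mathbb R^n$ whose coordinates have scale at most $\sigma$, provided $\beta_n=b_n^\alpha/\sigma^\alpha\in[1,n]$. For (4.9) this can always be arranged by taking $\sigma=\sigma_n$ to be the largest coordinate scale. The tightness in (4.9) is uniform over all such vectors with a given $\alpha$.

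**5. An example.** The following example explains the cut at $L_n$. Up to a constant, $L_n$ is the number of leading terms of the series that can add up in a single coordinate. The example is not needed for the proof.

EXAMPLE 5.1. Let $n\ge2$ and $2/n\le p\le1$. Let $m$ be the probability measure on $\mathbb R^{\mathbb Z}$ under which the coordinates $g_k$ are i.i.d., equal to $1$ and $-1$ with probability $p/2$ each and to $0$ otherwise. Put $X_k=\int g_k\,dM$. Then $\sigma^\alpha=p$ and $b_n^\alpha=1-(1-p)^n\in[1/2,1]$. Hence $L_n$ is within absolute constant factors of

$$J=\lfloor\log n/\log(2/p)\rfloor\ge1 .$$

By (2.5), we may take $X_k=C_\alpha^{1/\alpha}\sum_j\Gamma_j^{-1/\alpha}g_{j,k}$ for $k<n$, with the $g_{j,k}$ independent copies of $g_0$. Since $(p/2)^J\ge1/n$, with probability at least $1-e^{-1}$ some $k<n$ has $g_{1,k}=\cdots=g_{J,k}=1$. At the first such $k$, the rest of the series is conditionally symmetric. Therefore

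$$P\Big(M_n\ge C_\alpha^{1/\alpha}\sum_{j\le J}\Gamma_j^{-1/\alpha}\Big)\ge\frac{1-e^{-1}}2>\frac14 .$$

Now $\sup_j\Gamma_j/j<\infty$ a.s., $\sum_{j\le J}j^{-1/\alpha}\ge\psi(J)/2$, and $\psi(L)/L$ is nonincreasing. It follows that

$$P\big(M_n\ge c\,b_n\psi(L_n)\big)\ge\tfrac14$$

for some $c>0$ depending only on $\alpha$. Thus the factor $\psi(L_n)$ has the right order for a bound that is uniform over stationary S$\alpha$S processes.

**6. Conclusions.** The flow enters the theorem only through the telescoping argument of Section 3. Everything else is a statement about finite-dimensional stable vectors and follows from one cut of the series. Marcus's logarithmic bounds and tightness under polynomial growth of $b_n$ turn out to be the two ends of the single estimate (4.9), corresponding to $L_n$ of order $\log n$ and to bounded $L_n$.
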